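\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\g{\gamma}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\t{\theta}

\begin{document}

\title[Rearrangement estimates along vector fields]{Rearrangement estimates and limiting embeddings along H\"ormander vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions whose smoothness is measured along several non-commuting smooth vector fields, each field having its own order of smoothness and its own Lebesgue exponent. We estimate the rearrangement of a function by its moduli of continuity of arbitrary orders along the flows, and we prove a converse of this estimate.

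As a consequence we obtain necessary and sufficient conditions, in terms of degrees of commutators, for multiplicative inequalities and for embeddings of the corresponding anisotropic Besov and Sobolev spaces into Lorentz spaces. Limiting exponents and $L^1$-norms are included, and the multiplicative inequalities contain the Bourgain--Brezis--Mironescu factors.
\end{abstract}

\maketitle

\section{Introduction}

Bourgain, Brezis and Mironescu \cite{BBM} discovered that the constant in the Sobolev embedding of $B^\alpha_p(\R^n)$ carries the factor $(1-\alpha)^{1/p}$, so that the first order Sobolev inequality is recovered as $\alpha\to1$. Kolyada and Lerner \cite{KL} deduced this from a rearrangement estimate. Kolyada \cite{K23} then found an anisotropic estimate of the same kind and derived from it the inequality
\begin{equation}\label{kol}
\|f\|_{q,\t}\le c\prod_{j=1}^n\Big[(1-\b_j)^{1/\t_j}\|f\|_{b^{\b_j}_{p,\t_j;j}}\Big]^{\b/(n\b_j)}.
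\end{equation}
Here $0<\b_j<1$, $\t_j\ge p$, $\b$ is the harmonic mean of the $\b_j$, $1/q=1/p-\b/n>0$, and $1/\t=\sum\b/(n\b_j\t_j)$. Behind these results stands the problem of Ul'yanov \cite{U}: how large can a function be if its moduli of continuity are prescribed?

There is an extensive theory in which every coordinate direction has its own order and exponent; see \cite{BIN,K93,KP,Per,Tar,Tro}. Its usual tools, such as projections, iterated rearrangements and convolutions, rely on the commutativity of translations. Smoothness of different orders along non-commuting vector fields appears already in H\"ormander's paper \cite{H}. For such fields the sharp Sobolev exponent is known when all fields are treated alike \cite{CDG,Y,CCL}, and for Kolmogorov operators with a single Lebesgue exponent \cite{PP,PPo}. Inequalities with products of the norms $\|X_jf\|_1$ have been derived from Loomis--Whitney inequalities on Heisenberg groups \cite{FP}; see \cite{MZ} for other groups of step two. We know of no such result for general fields with different exponents.

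In this paper we develop the anisotropic embedding theory for an arbitrary smooth H\"ormander system. Let $X_1,\dots,X_k$ be real $C^\infty$ vector fields on $\R^n$. We work near a fixed point $x_0$, and so we assume that the fields have compact support. For a word $w=(j_1,\dots,j_l)$ put
$$
X_w=[X_{j_1},[X_{j_2},\dots,[X_{j_{l-1}},X_{j_l}]\dots]].
$$
Let $\deg w\in\mathbb Z_+^k$ be the vector whose $j$-th entry counts the letters $j$ in $w$. Words $w_1,\dots,w_n$ form a \emph{frame} if the vectors $X_{w_i}(x_0)$ are linearly independent. The degree of the frame is $\sum\deg w_i$. Denote by $\D$ the set of degrees of all frames. We assume H\"ormander's condition $\D\ne\emptyset$; it is necessary for the embeddings below (see Section 4). Set
$$
\mathcal N=\operatorname{conv}\D+[0,\infty)^k,\qquad
V(\d)=\max_{d\in\D}\d_1^{d_1}\cdots\d_k^{d_k}\quad(\d\in(0,1]^k).
$$
By Dickson's lemma, the set $\D_0$ of minimal elements of $\D$ is finite. It may replace $\D$ in both definitions. The closed polyhedron $\mathcal N$ is familiar from the theory of Radon-like transforms \cite{TW,Sto}.

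Fix integers $r_j\ge1$ and exponents $1\le p_j\le\infty$, and let $r=\max r_j$. Let $S_j^s$ be the flow of $X_j$ and $\Delta_j(s)f=f\circ S_j^s-f$. For $0<h\le1$ put
$$
\o_j^{r_j}(f;h)=\sup_{|s|\le h}\|\Delta_j(s)^{r_j}f\|_{p_j},\qquad
\Omega_j(f;h)=\o_j^{r_j}(f;h)+h^{r_j}\|f\|_{p_j}.
$$
For $m\ge1$ and $f\neq0$ let
\begin{equation}\label{psi}
t_m=2^{-m},\qquad \f_m=f^*(t_m)-f^*(2t_m),\qquad \psi_m(f)=\frac{\f_m^{\,r}}{f^{**}(t_m)^{r-1}}.
\end{equation}
We call a sequence $u=\{u_m\}_{m\ge1}$ in $(0,1]^k$ \emph{admissible} if $V(u_m)\le t_m$ for all $m$. For a nonnegative sequence $\psi$ write
$$
\Sigma_j(\psi,u;h)=\Big\|\big\{t_m^{1/p_j}\psi_m\min(1,h/u_{m,j})^{r_j}\big\}_{m\ge1}\Big\|_{\ell^{p_j}}.
$$
Throughout, $U$ is any sufficiently small neighbourhood of $x_0$, with $|U|<1$.

\begin{teo}\label{A}
{\rm(i)} For every nonzero $f\in L^1(\R^n)$ vanishing outside $U$ there is an admissible sequence $u$ such that
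\begin{equation}\label{direct}
\Sigma_j(\psi(f),u;h)\le c\,\Omega_j(f;h)\qquad(1\le j\le k,\ 0<h\le1).
\end{equation}
The constant depends only on the fields and on $r$.

{\rm(ii)} Let all $p_j$ be finite and let $\e>0$. If the fields are real analytic near $x_0$, then $\e=0$ is also allowed. Let $\psi$ be a finitely supported nonnegative sequence, and let $u$ be admissible, with $\max_ju_{m,j}\le t_m^\e$ whenever $\psi_m\ne0$. Then there is $f\in C_0^\infty(U)$ such that
$$
f^*(c't_m)\ge\psi_m,\qquad \Omega_j(f;h)\le c\,\Sigma_j(\psi,u;h)
$$
for all $m$, $j$ and $h$. The constants $c,c'>0$ do not depend on $\psi$ and $u$.
\end{teo}

For the coordinate fields and $r=1$ we have $V(\d)=\d_1\cdots\d_n$ and $\psi_m(f)=\f_m$. Then (i) is a local discrete form of \cite[Theorem 1.1]{K23}. The two parts together reduce Ul'yanov's problem along vector fields to a problem on numerical sequences (Theorem \ref{Uly}).

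For $0<\b_j<r_j$ and $1\le\t_j\le\infty$ we use the Besov norm
$$
\|f\|_{B_j}=\|f\|_{p_j}+(r_j-\b_j)^{1/\t_j}\big\|h^{-\b_j}\o_j^{r_j}(f;h)\big\|_{L^{\t_j}((0,1),\,dh/h)}.
$$
We also allow $\b_j=r_j$. In that case we always take $\t_j=p_j$, and $\|f\|_{B_j}$ is the Sobolev norm $\|f\|_{p_j}+\sup_hh^{-r_j}\o_j^{r_j}(f;h)$.

\begin{teo}\label{B}
Let $0<\b_j\le r_j$, $1\le p_j\le\t_j\le\infty$ and $1<q<\infty$. Let $\g_j\ge0$, $\sum\g_j=1$, and assume that $\kappa=\sum\g_j/p_j-1/q>0$. Set $1/\t=\sum\g_j/\t_j$. The inequality
\begin{equation}\label{mult}
\|f\|_{q,\t}\le c\prod_{j=1}^k\|f\|_{B_j}^{\g_j}
\end{equation}
holds for all $f\in L^1(\R^n)$ vanishing outside $U$ if and only if
$$
b=\kappa^{-1}(\g_1\b_1,\dots,\g_k\b_k)\in\mathcal N.
$$
If $b\in\mathcal N$, then $c$ depends only on the fields, $r$ and $q$, and it is bounded for $q$ in compact subsets of $(1,\infty)$. If $b\notin\mathcal N$, then \eqref{mult} fails on $C_0^\infty(U)$ even with $\|f\|_{q,\infty}$ on the left.
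\end{teo}

The constant is uniform as $\b_j\to r_j$, although the norms contain the vanishing factors $(r_j-\b_j)^{1/\t_j}$. For the coordinate fields, $r=1$, $p_j=p$ and $b=(1,\dots,1)$, a dilation turns \eqref{mult} into \eqref{kol} for compactly supported functions.

The embedding itself can be characterized for all $\t_j$.

\begin{teo}\label{C}
Let $0<\b_j\le r_j$, $1\le\t_j\le\infty$, $1\le p_j<q<\infty$ and $0<\mu\le\infty$. The inequality
\begin{equation}\label{add}
\|f\|_{q,\mu}\le c\sum_{j=1}^k\|f\|_{B_j}
\end{equation}
holds for all $f\in L^1(\R^n)$ vanishing outside $U$ if and only if there is $d\in\D$ such that either
$$
\sum_{j=1}^k\frac{d_j}{\b_j}\Big(\frac1{p_j}-\frac1q\Big)<1,
$$
or
$$
\sum_{j=1}^k\frac{d_j}{\b_j}\Big(\frac1{p_j}-\frac1q\Big)=1\quad\text{and}\quad
\sum_{j=1}^k\frac{d_j}{\b_j}\Big(\frac1{\t_j}-\frac1\mu\Big)\ge0.
$$
\end{teo}

Thus the limiting exponent is in general not given by a single harmonic mean. For example, let $X_1=\partial_1$ and $X_2=\partial_2+(x_1^3+x_1x_2^2)\partial_3$ in $\R^3$, and let $x_0=0$. Then $\D=\{(4,2),(2,4)\}$. For $q>\max p_j$, the conditions $f,X_jf\in L^{p_j}$ give the local embedding into $L^q$ exactly when
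$$
\frac6q\ge\min\Big(\frac4{p_1}+\frac2{p_2},\ \frac2{p_1}+\frac4{p_2}\Big)-1.
$$
On Carnot groups we obtain global inequalities without lower order terms (Corollary \ref{Carnot}).

The proof of \eqref{direct} assigns to each dyadic layer of $f$ the times for which it stays almost invariant under the flows. These times need not be comparable in any sense. Several known devices enter:
\begin{itemize}
\item truncation, which goes back to Maz'ya and was used for anisotropic spaces by Tartar \cite{Tar};
\item the averaging argument of Coulhon and Saloff-Coste \cite{CS};
\item commutators of flows \cite{H,NSW,MM} and privileged coordinates \cite{Bel}, here with a separate scale for each field (cf.\ \cite{TW,Str});
\item for higher orders, a finite difference version of the pointwise Gagliardo--Nirenberg estimate of Le\'snik, Roskovec and Soudsk\'y \cite{LRS}.
\end{itemize}
We prove all the versions that we need.

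Two questions are not treated. One is the behaviour of the constant as $\b_j\to r_j$ when $\t_j<p_j$, raised in \cite{K23}. The other concerns target spaces with a trivial Boyd index, such as $L^\infty$.

\section{Definitions and auxiliary propositions}

We write $\d^d=\prod\d_j^{d_j}$, $\d^w=\d^{\deg w}$ and $|d|=\sum d_j$. The letters $c,c'$ denote positive constants which may change from line to line.

\subsection{Rearrangements and Lorentz spaces}

We take the nonincreasing rearrangement $f^*$ to be left-continuous, and put $f^{**}(t)=t^{-1}\int_0^tf^*$. Thus $|\{|f|>f^*(t)\}|\le t\le|\{|f|\ge f^*(t)\}|$. The Lorentz quasinorm is $\|f\|_{q,\mu}=\|t^{1/q}f^*(t)\|_{L^\mu(dt/t)}$. For standard facts on these notions see \cite{BS}.

The first lemma recovers the size of $f$ from the sequence \eqref{psi}.

\begin{lem}\label{recover}
Let $0\ne f\in L^1(\R^n)$ vanish outside $U$, and let $\psi=\psi(f)$. For $0<\s<1/2$ and all $m\ge1$,
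\begin{equation}\label{rec1}
f^{**}(t_m)\le c_{\s,r}\sup_{l\ge1}\psi_l\min\big(2^{\s(m-l)},2^{(1-\s)(m-l)}\big).
\end{equation}
For $1<q<\infty$ and $0<\mu\le\infty$,
\begin{equation}\label{rec2}
\|f\|_{q,\mu}\le c\,\big\|\{t_m^{1/q}\psi_m\}\big\|_{\ell^\mu}.
\end{equation}
The last constant is uniform for $\mu\ge1$ and $q$ in compact subsets of $(1,\infty)$.
\end{lem}

\begin{proof}
Let $A$ be the supremum in \eqref{rec1}; we may assume that it is finite. Put
$$
F=\max_{1\le i\le m}2^{\s(m-i)}f^{**}(t_i)<\infty,\qquad Z=A^{1/r}F^{1-1/r}.
$$
We have $\f_l=\psi_l^{1/r}f^{**}(t_l)^{1-1/r}$, and $f^{**}(t_l)\le2^{l-m}F$ for $l>m$. Hence
$$
\f_l\le2^{-\s(m-l)}Z\quad(l\le m),\qquad \f_l\le2^{(1-\s/r)(l-m)}Z\quad(l>m).
$$
Since $f^*(1)=0$, we have $f^*\le\sum_l\f_l\chi_{(0,2t_l]}$. Summing geometric series, we get for $i\le m$
$$
f^{**}(t_i)\le2\sum_l\f_l\min(1,2^{i-l})\le c\,2^{-\s(m-i)}Z.
$$
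So $F\le cA^{1/r}F^{1-1/r}$, which gives \eqref{rec1}. With $\s=\frac12\min(1/q,1-1/q)$ it follows that
$$
t_m^{1/q}f^*(t_m)\le c\sup_l2^{-\s|m-l|}t_l^{1/q}\psi_l,
$$
and this implies \eqref{rec2}.
\end{proof}

We also need the following fact. If $|E_m|\le ct_m$, $a_m\ge0$ and $1\le p<\infty$, then
\begin{equation}\label{sets}
\Big\|\sum a_m\chi_{E_m}\Big\|_p\le c'\big\|\{t_m^{1/p}a_m\}\big\|_{\ell^p}.
\end{equation}
Indeed, the integral of this sum against $v\in L^{p'}$ is at most $c\sum a_mt_mv^{**}(t_m)$. It remains to use the inequalities of H\"older and Hardy.

\subsection{Moduli of continuity}

Choose $\Lambda$ so that the Jacobians of $S_j^s$, $|s|\le2r+4$, lie between $1/\Lambda$ and $\Lambda$. For $g\in L^1$ put $I_j(s)=\|\Delta_j(s)g\|_1$ and $\o_j(g;h)=\sup_{|s|\le h}I_j(s)$. This is a continuous function of $h$ that vanishes at $0$. As long as all times lie in $[-1,1]$, the group law gives
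$$
I_j(-s)\le\Lambda I_j(s),\quad I_j(s+s')\le I_j(s)+\Lambda I_j(s'),\quad I_j(Ns)\le\Lambda NI_j(s)
$$
for $N=1,2,\dots$. Write $s=s'+(s-s')$ and average over $s'\in(0,h)$. Together with the third inequality this yields, for $0<h,v\le1$,
\begin{equation}\label{mod}
\min(1,h/v)\,\o_j(g;v)\le c\,\o_j(g;h)\le\frac{c'}h\int_0^hI_j(s)\,ds.
\end{equation}

The next lemma connects first differences with higher ones. Its proof is given in the Appendix.

\begin{lem}\label{GN}
Let $f\in L^1\cap L^{p_j}$ and $0<s\le1$. There are nonnegative measurable functions $W$ and $\Psi$ such that
$$
|\Delta_j(s)f|\le c\,W^{1-1/r_j}\Psi^{1/r_j}\ \text{ a.e.},\qquad \|\Psi\|_{p_j}\le c\,\Omega_j(f;s),
$$
and $\int(W-\l)_+\le c\int(|f|-\l)_+$ for all $\l\ge0$. The constant depends only on $\Lambda$ and $r$.
\end{lem}

\subsection{Besov spaces}

For $f\in C_0^\infty$ the quotient $h^{-r_j}\o_j^{r_j}(f;h)$ is at most $c\|X_j^{r_j}f\|_{p_j}$, and it tends to $\|X_j^{r_j}f\|_{p_j}$ as $h\to0$. So for $\b_j=r_j$ the norm $\|f\|_{B_j}$ of a smooth function is equivalent to $\|f\|_{p_j}+\|X_j^{r_j}f\|_{p_j}$. Also, the Besov norms of such a function remain bounded as $\b_j\to r_j$.

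If $\b_j<r_j$ and $\t_j<\infty$, then, because $\t_j^{1/\t_j}<2$,
\begin{equation}\label{besov}
\Big((r_j-\b_j)\t_j\int_0^1\big[h^{-\b_j}\Omega_j(f;h)\big]^{\t_j}\frac{dh}h\Big)^{1/\t_j}\le2\|f\|_{B_j}.
\end{equation}
In all cases $\Omega_j(f;h)\le ch^{\b_j}\|f\|_{B_j}$, with $c$ depending on the parameters.

\subsection{Almost invariant functions}

The following lemma takes the place of the Loomis--Whitney inequality.

\begin{lem}\label{iso}
If $U$ is small enough, there are $\e_0>0$ and $c_0\ge1$ with the following property. Let $t>0$, and let $g\ge0$ vanish outside $U$ and satisfy $|\{g=1\}|\ge t$ and $\|g\|_1\le2t$. If $\d\in(0,1]^k$ and $\o_j(g;\d_j)\le\e_0t$ for all $j$, then $V(\d)\le c_0t$.
\end{lem}

\begin{proof}
For a word $w$ of length $l$ define diffeomorphisms $C_w(s)$, $s\in\R^l$, by $C_{(j)}(s)=S_j^s$ and
$$
C_{(j,w')}(s_1,s')=C_{w'}(s')^{-1}\circ S_j^{-s_1}\circ C_{w'}(s')\circ S_j^{s_1}.
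$$
If some $s_i$ vanishes, then $C_w(s)$ is the identity. Therefore
\begin{equation}\label{comm}
C_w(s)x=x+s_1\cdots s_l\,Z_w(s,x)
\end{equation}
with a smooth $Z_w$. We claim that $Z_w(0,\cdot)=X_w$. This is clear for $l=1$. For $w=(j,w')$ put $\Gamma=C_{w'}(s')$ and $\pi=s_2\cdots s_l$. Differentiating in $s_1$ at $s_1=0$, we get
$$
\pi Z_w(0,s',x)=X_j(x)-D\Gamma(x)^{-1}X_j(\Gamma x)=\pi[X_j,Z_{w'}(s',\cdot)](x)+O(\pi^2).
$$
Divide by $\pi$ and let $s'\to0$. The claim follows by induction.

As $\D_0$ is finite, it suffices to prove $\d^d\le ct$ for the degree $d$ of one fixed frame $w_1,\dots,w_n$. Let $\eta\in(0,1)$ be small and put $\bar\d=\eta\d$. For $w=(j_1,\dots,j_l)$ and $0\le\tau\le\bar\d^w$ set
$$
\Gamma_w(\tau)=C_w\big(\bar\d_{j_1}\tau/\bar\d^w,\ \bar\d_{j_2},\dots,\bar\d_{j_l}\big).
$$
By \eqref{comm}, $\Gamma_w(\tau)x=x+\tau Z_w(s(\tau),x)$, where $s(\tau)$ is the displayed argument. Only $s_1$ depends on $\tau$, and it does so linearly. Hence, uniformly in $\d$,
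$$
\partial_\tau\Gamma_w(\tau)x=Z_w+s_1\partial_{s_1}Z_w=X_w(x)+O(\eta),\qquad D_x\Gamma_w(\tau)=I+O(\eta).
$$
For $\tau$ in the box $R=\prod_i[0,\bar\d^{w_i}]$ let $\Phi_\tau=\Gamma_{w_n}(\tau_n)\circ\dots\circ\Gamma_{w_1}(\tau_1)$. At every point of $R$ the differential of $\tau\mapsto\Phi_\tau x$ differs from the invertible matrix $(X_{w_1},\dots,X_{w_n})(x_0)$ by $O(\eta+|x-x_0|)$. The box is convex. So, if $\eta$ and $U$ are small, this map is injective for every $x\in U$, and the modulus of its Jacobian is bounded below. Thus
\begin{equation}\label{i1}
\int_Rg(\Phi_\tau x)\,d\tau\le c\|g\|_1\le2ct\qquad(x\in U).
\end{equation}
On the other hand, $\Phi_\tau$ is a composition of a fixed number of maps $S_j^s$ with $|s|\le\d_j$. Telescoping gives
\begin{equation}\label{i2}
\|g\circ\Phi_\tau-g\|_1\le c\sum_j\o_j(g;\d_j)\le c'\e_0t.
\end{equation}
Take $E\subset\{g=1\}$ with $|E|=t$. Integrate the inequality $1\le|g(\Phi_\tau x)-g(x)|+g(\Phi_\tau x)$ over $x\in E$, and average over $\tau\in R$. By \eqref{i1} and \eqref{i2},
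$$
t\le c'\e_0t+2ct^2/|R|.
$$
With $\e_0=1/(2c')$ we obtain $\eta^{|d|}\d^d=|R|\le4ct$.
\end{proof}

\subsection{Test functions}

\begin{lem}\label{bump}
Let $\e>0$, or let $\e=0$ and the fields be real analytic near $x_0$. For every $\d\in(0,1]^k$ with $\max_j\d_j\le V(\d)^\e$ there is $\zeta\in C_0^\infty(U)$ such that $0\le\zeta\le1$,
$$
|\{\zeta=1\}|\ge c'V(\d),\qquad|\operatorname{supp}\zeta|\le cV(\d),\qquad|X_j^{r_j}\zeta|\le c\,\d_j^{-r_j}.
$$
The constants do not depend on $\d$.
\end{lem}

\begin{proof}
Fix one frame for each element of $\D_0$. Among these choose a frame $w_1,\dots,w_n$ whose degree $d$ satisfies $\d^d=V(\d)$. Put $Y_i=X_{w_i}$ and $\ell_i=\d^{w_i}$, so that $\prod\ell_i=V(\d)$. Introduce coordinates $y$ near $x_0$ by $y\mapsto e^{y_1Y_1}\cdots e^{y_nY_n}x_0$. Only finitely many coordinate systems occur. In these coordinates
$$
\partial_y^\alpha F(0)=Y^\alpha F(x_0),\qquad\text{where } Y^\alpha=Y_n^{\alpha_n}\cdots Y_1^{\alpha_1}.
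$$

Let $\mathfrak g_\l$ be the real linear span of the fields $X_w$ with $\d^w\ge\l$. The Jacobi identity gives $[\mathfrak g_\l,\mathfrak g_{\l'}]\subset\mathfrak g_{\l\l'}$. If $Y_i(x_0)$ occurs in the expansion of $X_w(x_0)$, then replacing $w_i$ by $w$ gives another frame. By maximality, $\d^w\le\ell_i$. Consequently every $Z\in\mathfrak g_\l$ can be written as
\begin{equation}\label{dec}
Z=\sum_{\ell_i\ge\l}a_iY_i+Z',\qquad a_i\in\R,\quad Z'\in\mathfrak g_\l,\quad Z'(x_0)=0.
\end{equation}

We claim that for $Z_\nu\in\mathfrak g_{\l_\nu}$ the functional $F\mapsto Z_1\cdots Z_NF(x_0)$ is a linear combination of the functionals $Y^\alpha F(x_0)$ with $\ell^\alpha\ge\l_1\cdots\l_N$. We use induction on $N$. Interchanging two adjacent factors produces a product of $N-1$ factors with the same value of $\prod\l_\nu$. So the factors may be permuted freely. Expand each of them by \eqref{dec}. In a term containing some $Z'$ we move this factor to the left, and the term vanishes at $x_0$. The other terms are reordered to the form $Y^\alpha$. The claim is proved.

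Apply it to the product $Y^\alpha X_j$ and to $F=y_i$. Since $Y^{\alpha'}y_i(x_0)=0$ unless $\alpha'$ is the $i$-th unit vector, we get
\begin{equation}\label{taylor}
\partial_y^\alpha(X_jy_i)(0)\ne0\quad\Longrightarrow\quad\d_j\ell^\alpha\le\ell_i.
\end{equation}
In the coordinates $z_i=y_i/\ell_i$ the field $\d_jX_j$ has the coefficients
$$
A_{ji}(z)=\d_j\ell_i^{-1}(X_jy_i)(\ell_1z_1,\dots,\ell_nz_n).
$$
By \eqref{taylor}, the Taylor coefficients of $A_{ji}$ at $0$ are majorized by those of $X_jy_i$. In the analytic case it follows that the $A_{ji}$ are bounded in $C^r$ on a fixed cube about $0$, uniformly in $\d$.

If $\e>0$, the same argument applies to the Taylor polynomial of $X_jy_i$ of a fixed degree $M\ge\max(r,1/\e)$. Since $V(\d)\le\ell_i\le V(\d)^\e$ for all $i$, the remainder contributes at most $cV(\d)^{-1+\e M}\le c$ to the $C^r$-norm.

Now let $\zeta=\zeta_0(z)$, where $\zeta_0$ is a fixed cut-off function supported in a small cube and equal to $1$ near $0$.
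\end{proof}

For this function and $|s|\le h\le1$ we have
\begin{equation}\label{bump2}
|\Delta_j(s)^{r_j}\zeta|\le c\min(1,h/\d_j)^{r_j}\chi_E,\qquad|E|\le cV(\d),
\end{equation}
where the set $E$ depends on $j$ and $s$.

\section{Rearrangement estimates}

\begin{proof}[Proof of Theorem \ref{A}(i)]
For $y\ge0$ let $T_m(y)$ be the length of $[0,y]\cap[f^*(2t_m),f^*(t_m)]$. If $\f_m=0$, then $\psi_m(f)=0$, and we take $u_m=(t_m,\dots,t_m)$.

If $\f_m>0$, put $g_m=T_m(|f|)/\f_m$. Then $0\le g_m\le1$, $|\{g_m=1\}|\ge t_m$ and $|\{g_m>0\}|\le2t_m$. Let $v_{m,j}$ be the largest $v\in(0,1]$ with $\o_j(g_m;v)\le\e_0t_m$. By Lemma \ref{iso}, $V(v_m)\le c_0t_m$. Put $u_m=v_m/c_0$. The resulting sequence $u$ is admissible.

Fix $j$ and $h$, write $p=p_j$ and $\rho=r_j$, and assume that $f\in L^p$. The indices $m$ with $v_{m,j}=1$ contribute to $\Sigma_j$ at most
$$
ch^\rho\big\|\{t_m^{1/p}f^*(t_m)\}\big\|_{\ell^p}\le c'h^\rho\|f\|_p.
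$$
For the other indices with $\f_m>0$ we have $\o_j(g_m;v_{m,j})=\e_0t_m$, by continuity. Put $\alpha_m(s)=|\Delta_j(s)T_m(|f|)|$. Then \eqref{mod} gives
$$
\f_m\min(1,h/u_{m,j})\le\frac ch\int_0^h\frac{\|\alpha_m(s)\|_1}{t_m}\,ds.
$$
Since $\f_m\le f^{**}(t_m)$ and $\rho\le r$, we have $\psi_m(f)\le\f_m^\rho f^{**}(t_m)^{1-\rho}$. By the inequalities of Jensen and Minkowski, it is therefore enough to prove, for each $0<s\le h$, that
\begin{equation}\label{key}
\Big\|\Big\{t_m^{1/p}f^{**}(t_m)^{1-\rho}\Big(\frac{\|\alpha_m(s)\|_1}{t_m}\Big)^\rho\Big\}\Big\|_{\ell^p}\le c\,\Omega_j(f;s).
\end{equation}

The intervals defining the functions $T_m$ do not overlap. Hence $\sum_m\alpha_m(s)\le|\Delta_j(s)f|$ pointwise, and we can write
$$
\alpha_m(s)=\xi_m|\Delta_j(s)f|,\qquad\xi_m\ge0,\quad\sum_m\xi_m\le1.
$$
We take $\xi_m=0$ wherever $\alpha_m(s)=0$, so that $\int\xi_m\le2(1+\Lambda)t_m$. Let $W$ and $\Psi$ be given by Lemma \ref{GN}. With $\l=f^*(t_m)$ we have
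$$
\int\xi_mW\le\l\int\xi_m+c\int(|f|-\l)_+\le c't_mf^{**}(t_m).
$$
By H\"older's inequality,
$$
\|\alpha_m(s)\|_1^\rho\le c\Big(\int\xi_mW\Big)^{\rho-1}\int\xi_m\Psi
\le c'\big(t_mf^{**}(t_m)\big)^{\rho-1}t_m^{1-1/p}\Big(\int\xi_m\Psi^p\Big)^{1/p},
$$
where the last factor is $\|\Psi\|_\infty$ if $p=\infty$. Since $\sum\xi_m\le1$, the left side of \eqref{key} is at most $c\|\Psi\|_p$. This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Decreasing $\e$ if necessary, we may assume that $\e|d|\le1$ for some $d\in\D$. Then $V(u_m)\le t_m\le V(t_m^\e,\dots,t_m^\e)$. By continuity, for each $m$ with $\psi_m\ne0$ there is $\d_m$ such that $u_{m,j}\le\d_{m,j}\le t_m^\e$ and $V(\d_m)=t_m$.

Let $\zeta_m$ be the corresponding function from Lemma \ref{bump}, and put $f=\sum\psi_m\zeta_m$. Then $f\ge\psi_m$ on a set of measure at least $c't_m$. By \eqref{bump2} and \eqref{sets}, $\o_j^{r_j}(f;h)\le c\Sigma_j(\psi,u;h)$. The term $h^{r_j}\|f\|_{p_j}$ is estimated by \eqref{sets}, because $h\le\min(1,h/u_{m,j})$.
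\end{proof}

We now turn to Ul'yanov's problem. Let all $p_j$ be finite, and let $\Theta_j$ be arbitrary functions on $(0,1]$ with $\Theta_j(h)\ge h^{r_j}$. Denote by $H$ the class of functions $f$ that vanish outside $U$ and satisfy $\Omega_j(f;h)\le\Theta_j(h)$ for all $j$ and $h$. Denote by $\mathcal A$ the class of nonnegative sequences $\psi$ for which there is an admissible $u$ with $\Sigma_j(\psi,u;h)\le\Theta_j(h)$ for all $j$ and $h$. Put $\widetilde\psi=\sum\psi_m\chi_{(t_m,2t_m]}$.

\begin{teo}\label{Uly}
Let $Y$ be a rearrangement invariant Banach function space on $(0,1)$ with Boyd indices in $(0,1)$. Assume that $Y\subset L^q$ for some $q>\max p_j$, or that the fields are real analytic near $x_0$. Then
$$
\sup_{f\in H}\|f^*\|_Y<\infty\quad\text{if and only if}\quad\sup_{\psi\in\mathcal A}\|\widetilde\psi\|_Y<\infty.
$$
\end{teo}

\begin{proof}
If $f\in H$, then $\psi=\psi(f)\in c\mathcal A$ by Theorem \ref{A}(i). Extend $\widetilde\psi$ by zero to $t>1$. By \eqref{rec1},
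$$
f^*(t)\le c\sum_{i\in\mathbb Z}\min\big(2^{i\s},2^{i(1-\s)}\big)\widetilde\psi(2^it).
$$
The assumption on the Boyd indices means that, for some $\s_0\in(0,1/2)$, the dilation $g\mapsto g(\l\,\cdot)$ has norm at most $c\max(\l^{-\s_0},\l^{\s_0-1})$ in $Y$. Taking $\s<\s_0$, we get $\|f^*\|_Y\le c\|\widetilde\psi\|_Y$.

Conversely, suppose that $H$ is bounded in $Y$, and let $\psi\in\mathcal A$ with an associated sequence $u$. By the Fatou property we may assume that $\psi$ is finitely supported. In the analytic case Theorem \ref{A}(ii) gives $f\in cH$ with $\widetilde\psi(t)\le f^*(c't/2)$, and we are done.

In the other case choose $\e>0$ with $3r\e\le\min_j(1/p_j-1/q)$. Put $u'_{m,j}=\min(u_{m,j},t_m^\e)$, so that $u'$ is admissible and $u'_{m,j}\ge t_m^\e u_{m,j}$. Apply Theorem \ref{A}(ii) to $u'$ and to the sequence whose only nonzero term is $t_m^{r\e}\psi_m$. The resulting function lies in $cH$, and so its $L^q$-norm is bounded. Therefore $\psi_m\le ct_m^{-1/q-r\e}$.

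It follows that the terms with $u'_{m,j}\ne u_{m,j}$ contribute to $\Sigma_j(\psi,u';h)$ at most
$$
h^{r_j}\sum_mt_m^{1/p_j-r\e}\psi_m\le ch^{r_j}\sum_mt_m^{r\e}\le c'\Theta_j(h).
$$
Thus $\Sigma_j(\psi,u';h)\le c\Theta_j(h)$, and we conclude as in the analytic case, using $u'$ in place of $u$.
\end{proof}

\section{Limiting embeddings}

In the proofs of sufficiency $\psi$ stands for $\psi(f)$, and $u$ is the sequence from Theorem \ref{A}(i).

\begin{lem}\label{seq}
If $\t_j\ge p_j$, then the numbers $z_{m,j}=t_m^{1/p_j}\psi_mu_{m,j}^{-\b_j}$ satisfy $\|\{z_{m,j}\}_m\|_{\ell^{\t_j}}\le c\|f\|_{B_j}$. The constant depends only on the fields and on $r$.
\end{lem}

\begin{proof}
If $\b_j=r_j$, divide \eqref{direct} by $h^{r_j}$ and let $h\to0$. If $\t_j=\infty$, take $h=u_{m,j}$ in \eqref{direct}. In the remaining case we use the identity
$$
v^{-\b_j\t_j}=(r_j-\b_j)\t_j\int_0^v\big[h^{-\b_j}(h/v)^{r_j}\big]^{\t_j}\frac{dh}h
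$$
with $v=u_{m,j}$. Since $\ell^{p_j}\subset\ell^{\t_j}$, it gives
$$
\sum_mz_{m,j}^{\t_j}\le(r_j-\b_j)\t_j\int_0^1\big[h^{-\b_j}\Sigma_j(\psi,u;h)\big]^{\t_j}\frac{dh}h.
$$
Now apply \eqref{direct} and \eqref{besov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $b\in\mathcal N$. Then $b$ majorizes a convex combination of elements of $\D$, and hence $u_m^b\le V(u_m)\le t_m$. Consequently $t_m^{-\kappa}\le\prod_ju_{m,j}^{-\g_j\b_j}$, and
$$
t_m^{1/q}\psi_m=t_m^{-\kappa}\prod_j\big(t_m^{1/p_j}\psi_m\big)^{\g_j}\le\prod_jz_{m,j}^{\g_j}.
$$
H\"older's inequality, Lemma \ref{seq} and \eqref{rec2} give \eqref{mult}, with the stated dependence of the constant.

Let $b\notin\mathcal N$. By separation there is $a\in[0,\infty)^k$ such that
$$
a\cdot b<Q:=\min_{d\in\D_0}a\cdot d.
$$
After a small perturbation we may assume that all $a_j$ are positive. For $0<\l<1$ put $\d_j=\l^{a_j}$, so that $V(\d)=\l^Q$. Lemma \ref{bump} applies with $\e=\min a_j/Q$. By \eqref{bump2},
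\begin{equation}\label{test}
\|\zeta\|_{q,\infty}\ge c'\l^{Q/q},\qquad\|\zeta\|_{B_j}\le c\l^{Q/p_j-a_j\b_j}.
\end{equation}
The weak form of \eqref{mult} would imply $1\le c\l^{\kappa(Q-a\cdot b)}$. This is false for small $\l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $a_j=(1/p_j-1/q)/\b_j>0$.

\emph{Sufficiency.} Let $d$ be as in the statement, and let $\sum\|f\|_{B_j}=1$. Set
$$
y_m=t_m^{1/q}\psi_m,\qquad v_{m,j}=\big(u_{m,j}/t_m^{a_j}\big)^{\b_j}.
$$
By \eqref{rec2}, we have to bound $\|y\|_{\ell^\mu}$. Taking $h=u_{m,j}$ in \eqref{direct}, and using admissibility, we obtain for some $K\ge1$
\begin{equation}\label{yv}
y_m\le Kv_{m,j},\qquad\prod_jv_{m,j}^{d_j/\b_j}\le t_m^{1-a\cdot d}.
\end{equation}
If $a\cdot d<1$, then $y_m$ decays geometrically, and the proof is complete.

Let $a\cdot d=1$. Then $y_m\le K$. Define $\t$ by $\sum(d_j/\b_j)(1/\t_j-1/\t)=0$, so that $\t\le\mu$. It suffices to bound $\sum y_m^\t$ when $\t<\infty$. For $\l>0$ put
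$$
M_j(\l)=\{m:\ y_m>K\l,\ v_{m,j}\le\l^{1-\t/\t_j}\}.
$$
We have $\prod_j(\l^{1-\t/\t_j})^{d_j/\b_j}=1$. So, by \eqref{yv}, every $m$ with $y_m>K\l$ belongs to some $M_j(\l)$. Also by \eqref{yv}, $M_j(\l)$ is empty if $\t_j=\infty$. It remains to prove that, for $\t_j<\infty$,
\begin{equation}\label{count}
\int_0^\infty\#M_j(\l)\,\l^{\t-1}d\l\le c.
\end{equation}

If $\b_j=r_j$, then $z_{m,j}=y_m/v_{m,j}>\l^{\t/\t_j}$ for $m\in M_j(\l)$, and \eqref{count} follows from Lemma \ref{seq}.

Let $\b_j<r_j$. Put $e(h)=h^{-\b_j}\Omega_j(f;\min(h,1))$ for $h>0$. Then $\int_0^\infty e(h)^{\t_j}dh/h\le c$. Put also $h_m=t_m^{a_j}\l^{(1-\t/\t_j)/\b_j}$. If $m\in M_j(\l)$, then $h_m\ge u_{m,j}$. For $h\ge h_m$, estimate \eqref{direct} gives
$$
c\,h^{\b_j}e(h)\ge t_m^{1/p_j}\psi_m=y_mt_m^{a_j\b_j}>\l^{\t/\t_j}h_m^{\b_j}.
$$
Hence $e(h)>c'\l^{\t/\t_j}$ on $[h_m,2^{a_j}h_m)$. These intervals are disjoint, and each has logarithmic measure $a_j\log2$. Thus
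$$
\#M_j(\l)\le c\int_{\{h:\ e(h)>c'\l^{\t/\t_j}\}}\frac{dh}h,
$$
and Fubini's theorem gives \eqref{count}.

\emph{Necessity.} Suppose that no $d$ satisfies the condition. Then $a\cdot d\ge1$ on $\D_0$. Moreover, there is a real number $\nu<1/\mu$ such that
$$
\sum_j\frac{d_j}{\b_j}\Big(\frac1{\t_j}-\nu\Big)\le0\qquad\text{whenever } d\in\D_0\text{ and } a\cdot d=1.
$$
For a large integer $M$ and $M<m\le2M$ put
$$
\psi_m=t_m^{-1/q}M^{-\nu},\qquad u_{m,j}=t_m^{a_j}M^{(1/\t_j-\nu)/\b_j}.
$$
For the other $m$ put $\psi_m=0$ and $u_{m,j}=t_m$. If $M$ is large, then $u$ is admissible, and $u_{m,j}\le t_m^\e$ for $M<m\le2M$, where $\e=\frac12\min a_j$. The function $f$ given by Theorem \ref{A}(ii) satisfies $\|f\|_{q,\mu}\ge c'M^{1/\mu-\nu}$, which tends to infinity.

We show that $\|f\|_{B_j}$ stays bounded. Note that $t_m^{1/p_j}\psi_m=M^{-1/\t_j}u_{m,j}^{\b_j}$ for $M<m\le2M$. If $\b_j=r_j$, then $h^{-r_j}\Sigma_j(\psi,u;h)\le1$. If $\b_j<r_j$, then
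$$
h^{-\b_j}\Sigma_j(\psi,u;h)\le M^{-1/\t_j}\sum_{M<m\le2M}\min\big((u_{m,j}/h)^{\b_j},(h/u_{m,j})^{r_j-\b_j}\big).
$$
The numbers $u_{m,j}$ form a geometric progression with ratio $2^{-a_j}$. So the last sum is bounded, and its integral with respect to $dh/h$ is $O(M)$. Its norm in $L^{\t_j}(dh/h)$ is therefore $O(M^{1/\t_j})$. In both cases $\|f\|_{B_j}\le c$, and \eqref{add} fails.
\end{proof}

If H\"ormander's condition fails at $x_0$, then neither \eqref{mult} nor \eqref{add} can hold. Indeed, give the original fields the weights $a_j=1$ in the first case and the weights from the last proof in the second. Adjoin the coordinate fields with a large weight $L$. Every frame of the enlarged system contains a new letter, so $Q\ge L$. Then \eqref{test} contradicts the inequality in question as $\l\to0$.

\begin{cor}\label{Carnot}
Let $X_1,\dots,X_k$ be a basis of the first layer of a Carnot group $G$. Let $p_j,\g_j,q,\kappa$ be as in Theorem \ref{B}, and let $1/\t=\sum\g_j/p_j$. The inequality
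$$
\|f\|_{q,\t}\le c\prod_{j=1}^k\|X_j^{r_j}f\|_{p_j}^{\g_j}
$$
holds for all $f\in C_0^\infty(G)$ if and only if $b=\kappa^{-1}(\g_1r_1,\dots,\g_kr_k)\in\operatorname{conv}\D$. The same is true with $\|f\|_q$ on the left.
\end{cor}

\begin{proof}
Take for $x_0$ the identity, and cut off the fields away from it. A commutator of length $l$ lies in the $l$-th layer. So $|d|$ equals the homogeneous dimension $Q_G$ for all $d\in\D$, and $\operatorname{conv}\D=\mathcal N\cap\{|b|=Q_G\}$. The equality $|b|=Q_G$ is exactly the condition for invariance of the inequality under the dilations $D_\l$ of $G$. Necessity thus follows from Theorem \ref{B}.

For sufficiency apply \eqref{mult} with $\b_j=r_j$ to $f\circ D_\l$, and let $\l\to\infty$. The lower order terms disappear in the limit. Finally, $L^{q,\t}\subset L^q\subset L^{q,\infty}$ because $\t<q$.
\end{proof}

For instance, on the Heisenberg group with $[X_1,X_2]=[X_3,X_4]$ the set $\operatorname{conv}\D$ is the segment joining $(2,2,1,1)$ and $(1,1,2,2)$. Its midpoint, with $r_j=p_j=1$ and the $L^q$-norm on the left, gives the Sobolev inequality of \cite{FP}.

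\section{Appendix}

Here we prove Lemma \ref{GN}. Write $\rho=r_j$, $p=p_j$ and $S^s=S_j^s$. For $\rho=1$ take $W=|f|$ and $\Psi=|\Delta_j(s)f|$. Let $\rho\ge2$.

Consider first a numerical sequence $(a_i)_{i\ge0}$ with differences $\Delta a_i=a_{i+1}-a_i$, and an integer $N\ge\rho+1$. Put $e_i=|\Delta^\rho a_i|+N^{-\rho}|a_i|$. For an interval $J$ of $L$ consecutive integers let $A(J)=\sum_J|a_i|$ and $E(J)=\sum_Je_i$. If $L\ge\rho$ and $i,i+1\in J$, then
\begin{equation}\label{local}
|\Delta a_i|\le c\big(L^{-2}A(J)+L^{\rho-2}E(J)\big).
\end{equation}
To see this, let $P$ be the polynomial of degree less than $\rho$ that agrees with $a$ at the first $\rho$ points of $J$. Repeated summation gives $|\Delta(a-P)|\le L^{\rho-2}E(J)$ and $|a-P|\le L^{\rho-1}E(J)$ on $J$. There are $\rho$ points of $J$, at mutual distances at least $c'L$, at which $|P|\le cL^{-1}\sum_J|P|$. Lagrange's formula then gives $|\Delta P(i)|\le cL^{-2}\sum_J|P|$, and \eqref{local} follows.

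Let $l_0=0$. Given $l_\nu<N$, let $J_\nu$ be the shortest interval that starts at $l_\nu$, has $L_\nu\ge\rho+1$ points, and satisfies
\begin{equation}\label{stop}
A(J_\nu)\le L_\nu^\rho E(J_\nu).
\end{equation}
It exists, and $L_\nu\le N$, by the definition of $e_i$. Put $l_{\nu+1}=l_\nu+L_\nu-2$. The intervals $J_\nu$ lie in $[0,2N)$, and each integer belongs to at most three of them.

For $l_\nu\le i<l_{\nu+1}$ we have $|\Delta a_i|\le cL_\nu^{-2}A(J_\nu)$. This is trivial if $L_\nu=\rho+1$. Otherwise the stopping condition fails for $J_\nu$ with its last point removed, and we apply \eqref{local} to that shorter interval. For these $i$ put $W_i=A(J_\nu)/L_\nu$ and $\Psi_i=E(J_\nu)/L_\nu$. By \eqref{stop},
\begin{equation}\label{disc}
|\Delta a_i|\le cW_i^{1-1/\rho}\Psi_i^{1/\rho}\qquad(0\le i<N).
\end{equation}
For every nondecreasing convex function $\Phi\ge0$, Jensen's inequality gives
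\begin{equation}\label{jensen}
\sum_{i<N}\Phi(W_i)\le3\sum_{i<2N}\Phi(|a_i|),\qquad\sum_{i<N}\Phi(\Psi_i)\le3\sum_{i<2N}\Phi(e_i).
\end{equation}

Now take $N=\lceil(\rho+1)/s\rceil$ and $a_i=f(S^{is}x)$. Then $2Ns\le2r+4$, and $e_i\le G(S^{is}x)$, where $G=|\Delta_j(s)^\rho f|+s^\rho|f|$. The functions $W_i(x)$ and $\Psi_i(x)$ are measurable, since the construction involves finitely many comparisons of measurable quantities. Define
$$
W(y)=\frac1N\sum_{i<N}W_i(S^{-is}y),\qquad\Psi(y)=\frac1N\sum_{i<N}\Psi_i(S^{-is}y).
$$
For $x=S^{-is}y$ we have $\Delta a_i=\Delta_j(s)f(y)$. Averaging \eqref{disc} over $i$ and using H\"older's inequality, we obtain the pointwise estimate of the lemma. By convexity, \eqref{jensen} and two changes of variables,
$$
\int\Phi(W)\le6\Lambda^2\int\Phi(|f|),\qquad\int\Phi(\Psi)\le6\Lambda^2\int\Phi(G).
$$
Take $\Phi(y)=(y-\l)_+$ in the first inequality and $\Phi(y)=y^p$ in the second. For $p=\infty$ it is clear that $\Psi\le\|G\|_\infty$ a.e. Since $\|G\|_p\le\Omega_j(f;s)$, the lemma is proved. \qed

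\end{document}
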